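\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\B}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\title{The Ramsey numbers of trees versus even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey numbers of trees versus odd cycles were recently determined. We treat even cycles. Let $T$ be any tree of order $n$, with color classes of sizes $a\le b$. Let $d=n-\min_v\alpha_v$, where $\alpha_v$ is the largest size of an independent set containing $v$. We prove that, for an absolute constant $C$ and every even $m\ge C\sqrt n$,
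\[
R(T,C_m)=\max\Bigl\{n+\frac m2-1,\ m+a-1,\ \min\{2m-1,2b\},\
\max_{q\ge3}\min\Bigl\{q(m-1)+1,\Bigl\lceil\frac{qd}{q-1}\Bigr\rceil\Bigr\}\Bigr\}.
\]
The range of $m$ is best possible up to the value of $C$. For shorter even cycles we reduce the problem to stars, with an additive error of at most $3m/2+1$.
\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ is the smallest $N$ for which every red--blue coloring of the edges of $K_N$ has a red $G$ or a blue $H$. Throughout, $C_m$ is the cycle of length $m$, and $T$ is a tree of order $n\ge2$ and maximum degree $\Delta$. Its bipartition is $(X,Y)$, where $a=|X|\le b=|Y|$.

Let $m$ be even. Color a clique of order $n-1$ in $K_{n+m/2-2}$ red and all other edges blue. There is no red $T$. The blue edges are covered by $m/2-1$ vertices, so there is no blue $C_m$. Hence
\begin{equation}\label{eq:lower}
R(T,C_m)\ge n+m/2-1.
\end{equation}
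For odd $m$ the corresponding bound is $2n-1$. The study of these bounds, and of the following problem, goes back to Burr, Erd\H os, Faudree, Rousseau and Schelp \cite{BEFRS82,BEFRS89}.

\begin{problem}\label{pb}
Determine $R(T,C_m)$ for every tree $T$.
\end{problem}

For odd $m$, it was shown in \cite{BEFRS82} that $R(T,C_m)=2n-1$ when $n\ge756m^{10}$. After improvements in \cite{Brennan,FanLin,HZC1}, Lin and You \cite{LinYou} found the exact threshold for large $m$. Huang, Zhang and Chen \cite{HZC2} then finished the odd case by proving that $R(T,C_m)=\max\{2n-1,m+a-1\}$.

Much less is known for even $m$. Paths were settled by Faudree, Lawrence, Parsons and Schelp \cite{FLPS}. Stars are already difficult. Extending work of Zhang, Broersma and Chen \cite{ZBC}, Allen, \L uczak, Polcyn and Zhang \cite{ALPZ} determined $R(K_{1,n},C_m)$ for $n\le cm^{10/9}$, where $c>0$ is a constant. For general trees, it is shown in \cite{BEFRS89} that
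\begin{equation}\label{eq:C4}
R(T,C_4)=\max\{4,\ n+1,\ R(K_{1,\Delta},C_4)\},
\end{equation}
and \cite{EFRS} gives upper bounds for large trees versus a fixed bipartite graph. At the other extreme, a theorem of Haslegrave, Hyde, Kim and Liu \cite{HHKL} gives $R(T,C_m)=m+a-1$ when $m/n$ is sufficiently large.

We solve Problem~\ref{pb} for all trees and all even $m\ge C\sqrt n$. The answer involves one more parameter. Let $\alpha_v$ be the largest size of an independent set of $T$ containing $v$, and put
\[
d=n-\min_{v\in V(T)}\alpha_v .
\]
Then $\Delta\le d\le b$. An equivalent parameter appears in the results of \cite{BEFRS82,FanLin} on large sparse graphs versus paths. Define
\[
g(T,m)=\max\Bigl\{n+\frac m2-1,\ m+a-1,\ \min\{2m-1,2b\},\
\max_{q\ge3}\min\Bigl\{q(m-1)+1,\Bigl\lceil\frac{qd}{q-1}\Bigr\rceil\Bigr\}\Bigr\},
\]
where $q$ ranges over integers.

\begin{theorem}\label{thm:main}
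There is an absolute constant $C$ such that $R(T,C_m)=g(T,m)$ for every tree $T$ of order $n\ge2$ and every even $m\ge C\sqrt n$.
\end{theorem}

The formula fails for some trees with $m=(\sqrt2+o(1))\sqrt n$; see the concluding remarks. For shorter cycles we extend \eqref{eq:C4} to every even length.

\begin{theorem}\label{thm:short}
There is an absolute constant $C_0$ such that, for every even $m\ge4$ and every tree $T$ of order $n\ge C_0m$,
\begin{enumerate}
\item[(i)] $R(T,C_m)\le\max\{n+m/2-1,\ R(K_{1,d},C_m)\}$;
\item[(ii)] $\max\{n+m/2-1,\ R(K_{1,\Delta},C_m)\}\le R(T,C_m)\le\max\{n+2m,\ R(K_{1,\Delta},C_m)\}$.
\end{enumerate}
\end{theorem}

The two theorems together cover all but finitely many pairs $(T,m)$ with $m$ even. Theorem~\ref{thm:main} also tells us when \eqref{eq:lower} is sharp, which is the even counterpart of the question answered in \cite{LinYou}. For instance, comparing the terms of $g$ gives the following.

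\begin{corollary}
Let $m$ be even with $C\sqrt n\le m\le 2n/3$. Put $N=n+m/2-1$ and $q=\lceil N/(m-1)\rceil$. Then $R(T,C_m)=N$ if and only if $\alpha_v\ge N/q-m/2+1$ for every $v\in V(T)$.
\end{corollary}

For odd cycles the host graph has at least $2n-1$ vertices, so the Loebl--Koml\'os--S\'os or Erd\H os--S\'os theorem makes the blue graph dense enough for pancyclicity arguments. Here the tree may be almost spanning, and a different approach is needed. When $m$ is small compared with $n$, we bound common blue neighborhoods and finish with Hall's theorem. When $n=O(m)$, we first find the approximate structure of the blue graph. Two coloring lemmas for trees then embed $T$ unless the coloring is nearly extremal. The nearly extremal colorings are treated exactly with maximal families of blue ears, an idea taken from \cite{LinYou}.

Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:short} proves Theorem~\ref{thm:short}. Section~\ref{sec:long} treats the range $n=O(m)$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

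\section{Preliminaries}\label{sec:prelim}

From now on $m$ is even and
\[
t=m/2-1.
\]
The blue graph of a coloring is denoted by $\B$. We write $N[v]=N(v)\cup\{v\}$. A \emph{cherry} is a path with three vertices, and its middle vertex is its \emph{center}.

\begin{lemma}[Bondy and Simonovits \cite{BS}]\label{lem:BS}
A $C_m$-free graph of order $N$ has at most $50mN^{1+2/m}$ edges.
\end{lemma}

\begin{lemma}[Verstra\"ete \cite{Ver}]\label{lem:theta}
Let $\Theta$ be a cycle with a chord, and partition its vertices into nonempty sets $A$ and $A'$. Unless $\Theta$ is bipartite with classes $A$ and $A'$, it has a path from $A$ to $A'$ of every positive length less than $|V(\Theta)|$.
\end{lemma}

\begin{lemma}[Havet, Reed, Stein and Wood \cite{HRSW}]\label{lem:HRSW}
There is a constant $\gamma\in(0,1/20)$ such that every graph with maximum degree at least $k$ and minimum degree at least $(1-3\gamma)k$ contains every tree with $k$ edges.
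\end{lemma}

\begin{lemma}[Williamson \cite{Wil}]\label{lem:Wil}
In a graph of order $N$ and minimum degree at least $N/2+1$, any two vertices are joined by a path of every length from $2$ to $N-1$.
\end{lemma}

The next lemma is the connected matching method. The \emph{reduced graph} of an $\varepsilon$-regular partition joins two clusters if they form an $\varepsilon$-regular pair of density at least $\beta$.

\begin{lemma}[\L uczak \cite{Luc}; Figaj and \L uczak \cite{FL}]\label{lem:CM}
Fix $K,\beta,\eta>0$, let $\varepsilon$ be sufficiently small, and let $m$ be large in terms of these constants and $M$. Let $G$ have at most $Km$ vertices and an $\varepsilon$-regular partition into $M$ clusters. If one component of the reduced graph has a matching whose clusters contain at least $(1+\eta)m$ vertices, then $G$ contains $C_m$.
\end{lemma}

A digraph of order $N$ is a \emph{robust $(\nu,\tau)$-expander} if, for every set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbors in $S$. A graph is regarded as a symmetric digraph.

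\begin{lemma}[K\"uhn, Lapinskas and Osthus \cite{KLO}; K\"uhn, Osthus and Treglown \cite{KOT}]\label{lem:robust}
Let $1/N\ll\kappa\ll\nu\ll\tau,\varepsilon\ll1$.
\begin{enumerate}
\item[(i)] A graph $G$ of order $N$ with $\delta(G)\ge(1/2-\kappa)N$ is a robust $(\nu,\tau)$-expander, or has a set $I$ of size $\lfloor N/2\rfloor$ with $e(I)\le\varepsilon N^2$ or $e(I,V(G)\setminus I)\le\varepsilon N^2$.
\item[(ii)] A digraph of order $N$ that is a robust $(\nu,\tau)$-expander, with all in- and out-degrees at least $N/3$, is Hamiltonian.
\end{enumerate}
\end{lemma}

We also use three standard facts. A digraph of order $N$ with all in- and out-degrees at least $N/2$ is Hamiltonian (Ghouila-Houri \cite{GH}). Every $10k$-connected graph is $k$-linked (Thomas and Wollan \cite{TW}). Finally, a graph with at least $p+p'+k-1$ vertices and no path on $k$ vertices has disjoint sets of sizes $p$ and $p'$ with no edge between them. For the last fact, stop a depth-first search when $p$ vertices are finished, as in \cite{BKS}.

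\section{The short-cycle range}\label{sec:short}

We begin with a variant of the Erd\H os--Gallai theorem for Berge paths \cite{GKL}.

\begin{lemma}\label{lem:path}
Let $W$ and $Z$ be disjoint vertex sets with $|W|\ge|Z|\ge1$. If every vertex of $W$ has at least $k\ge1$ neighbors in $Z$, then there is a path $z_1w_1\cdots z_kw_k$ with $z_i\in Z$ and $w_i\in W$.
\end{lemma}

\begin{proof}
Take a minimal nonempty $W'\subseteq W$ whose neighborhood $Z'$ in $Z$ satisfies $|Z'|\le|W'|$. By minimality and Hall's theorem, $W'$ and $Z'$ are joined by a perfect matching. Start at any $z_1\in Z'$. Let $w_i$ be the partner of $z_i$, and for $i<k$ let $z_{i+1}$ be a neighbor of $w_i$ in $Z'\setminus\{z_1,\dots,z_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The lower bound in (ii) follows from \eqref{eq:lower} and $K_{1,\Delta}\subseteq T$. Let $N$ be the upper bound in (i) or (ii), and consider a coloring of $K_N$ with no blue $C_m$.

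Put $\varepsilon=10^{-6}$. By Lemma~\ref{lem:BS}, a $C_m$-free graph of order $N'\ge C_0m$ has at most $100C_0^{-1/2}N'^2$ edges. For large $C_0$ we therefore have $N\le1.01n$, $m\le\varepsilon n$ and $e(\B)\le\varepsilon^2n^2/2$. Call a vertex \emph{ordinary} if its blue degree is at most $\varepsilon n$, and \emph{wild} if its blue degree exceeds $0.6n$. At most $\varepsilon n$ vertices are not ordinary. Any two wild vertices have at least $0.19n$ common blue neighbors, so there are at most $t$ wild vertices.

Let $T^-$ be obtained from $T$ by deleting its leaves, and put $p=|V(T^-)|$. For $x\in V(T^-)$ let $\lambda(x)$ be the number of leaves of $T$ adjacent to $x$. Put $\lambda=n-p$, and choose $v$ with $\lambda(v)$ maximum.

\medskip\noindent\textbf{Case 1: $p\ge n/100$.}
We first find a set $Q$ of at least $p/10$ vertices of degree at most $2$ in $T$ with disjoint closed neighborhoods. If $\lambda(x)>0$ for at least $p/10$ vertices $x$, take one leaf at each of them. Otherwise $T^-$ has fewer than $p/10$ leaves. It then has fewer than $p/10$ vertices of degree at least $3$, and these have fewer than $3p/10$ neighbors. So at least $p/2$ vertices have degree $2$ in $T$ and two neighbors that lie in $T^-$ and have degree at most $2$ there. Each is within distance $2$ of at most four others, and we choose $Q$ greedily.

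Keep exactly $n$ host vertices, none of them wild. Map a set $Q_0\subseteq Q$ bijectively to those that are not ordinary. Each of these has at least $n/3$ ordinary red neighbors. A random choice gives a set $W$ of $\lfloor|Q|/4\rfloor$ ordinary vertices in which each image of $Q_0$ has at least $|W|/4$ red neighbors.

Embed the forest $T-Q$ greedily. A neighbor of $x\in Q_0$ goes to a red neighbor of the image of $x$ in $W$. There are at least $|W|/4-3\varepsilon n>0$ choices for it. Every other vertex goes to an ordinary vertex outside $W$, with at least $|Q|-|W|-2\varepsilon n>0$ choices.

It remains to match $Q\setminus Q_0$ to the unused vertices, all of which are ordinary. A vertex of $Q\setminus Q_0$ is barred from at most $2\varepsilon n$ of them. Since the neighborhoods are disjoint, an unused vertex is barred for at most $\varepsilon n$ vertices of $Q\setminus Q_0$. Hall's theorem completes the embedding.

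\medskip\noindent\textbf{Case 2: $p<n/100$ and $\lambda(v)\le\lambda-\varepsilon n$.}
Call two vertices \emph{compatible} if they have at most $t$ common blue neighbors. An ordinary vertex $w$ is compatible with all but at most $2\varepsilon n$ other vertices. Indeed, otherwise Lemma~\ref{lem:path} applies with $Z=N_\B(w)$ and $k=t+1$, and replacing $w_k$ by $w$ closes a blue $C_m$.

List $V(T^-)$ as $x_1=v,x_2,\dots,x_p$ in nonincreasing order of $\lambda(x_i)$. Starting from $v$, embed $T^-$ greedily in the ordinary vertices so that the image of each $x_i$ with $i\ge2$ is compatible with those of $x_1$ and $x_{i-1}$.

We check Hall's condition for the leaves. Let $P\subseteq V(T^-)$ be nonempty, and let its image have $z$ common blue neighbors. At least $\lambda+t-z$ unused vertices have a red neighbor in this image. If the image contains a compatible pair, then $z\le t$, which suffices. Otherwise either $P=\{v\}$, or $P$ omits $x_1$ and has no two consecutive vertices of the list. In the latter case $\sum_{x\in P}\lambda(x)\le\lambda/2$. In both cases $\sum_{x\in P}\lambda(x)\le\lambda-\varepsilon n\le\lambda-z$, as required.

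\medskip\noindent\textbf{Case 3: $p<n/100$ and $\lambda(v)>\lambda-\varepsilon n$.}
Now $v$ has degree $\Delta$, and deleting the leaves adjacent to $v$ gives a tree $T'$ of order at most $n/50$. Let $w$ have minimum blue degree, and put $Z=N_\B(w)$ and $r=|Z|-(N-n)$. The red degree of $w$ is $n-1-r$. So it suffices to embed $T'$ with $v$ at $w$ and at least $r$ vertices in $Z$. If $r\le0$, this is done greedily among the ordinary vertices. Assume $r>0$.

If every vertex of $Z$ has at least $n/25$ red neighbors, let $U=V(K_N)$. Otherwise choose $z^*\in Z$ with fewer, and let $U=N_\B(z^*)$. Let $Z_0$ consist of the vertices of $Z$ with fewer than $n/25$ red neighbors in $U$. These are wild, so $j=|Z_0|\le t$. If $j>0$, then $z^*\in Z_0$.

Fewer than $|Z|$ vertices of $U\setminus(Z\cup\{w\})$ have more than $t-j$ blue neighbors in $Z\setminus Z_0$. Otherwise Lemma~\ref{lem:path} gives a blue path $z_1w_1\cdots z_kw_k$ with $k=t+1-j$. If $j=0$, we obtain a $C_m$ as in Case~2. If $j>0$, continue from $w_k$ to $z^*$, pass through the rest of $Z_0$ using unused common blue neighbors, and return to $z_1$ through $w$. This is again a blue $C_m$.

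Call a vertex of $U\setminus(Z\cup\{w\})$ \emph{good} if it is ordinary and has at most $t-j$ blue neighbors in $Z\setminus Z_0$. All but at most $3\varepsilon n+1$ vertices of $U$ are good. Hence every ordinary vertex and every vertex of $Z\setminus Z_0$ has more than $n/50$ good red neighbors. We shall choose a set $J$ of $r$ vertices of $T-N[v]$ and embed $T'$ outwards from $v$, sending $J$ into $Z\setminus Z_0$ and the rest of $T'-v$ to good vertices. Only the vertices of $J$ need attention.

In (i), the red degree of $w$ is at least $d$, so $r\le\alpha_v-1$ and we may take $J$ independent. The parent of a vertex of $J$ is then at a good vertex, which has at least $|Z|-t\ge r$ red neighbors in $Z\setminus Z_0$.

In (ii), the red degree of $w$ is at least $\Delta$, so $r\le n-1-\Delta$, and we take any $J$. The graph $\B[Z]$ has no path on $m-1$ vertices, and $|Z\setminus Z_0|\ge r+2(t-j)+m-2$. So $Z\setminus Z_0$ contains disjoint sets of sizes $|J\cap X|+t-j$ and $|J\cap Y|+t-j$ joined only by red edges. Send $J\cap X$ to the first and $J\cap Y$ to the second. Each vertex of $J$ has an available image, whether or not its parent is in $J$.
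\end{proof}

\section{The long-cycle range}\label{sec:long}

In the rest of the paper we consider sequences of graphs with $m\to\infty$. We pass to subsequences without comment, so that each quantity under discussion, divided by $m$, has a limit. We write
\[
x\approx y\ \text{ if }x-y=o(m),\qquad x\preceq y\ \text{ if }x\le y+o(m),\qquad x\prec y\ \text{ if }y-x\ge cm\text{ for a fixed }c>0.
\]
Exactly one of $x\prec y$ and $y\preceq x$ holds. Estimates for all vertices of a set are uniform, and $\eta$ denotes a sufficiently small positive constant.

\subsection{The structure of graphs with no $C_m$}

\begin{lemma}\label{lem:structure}
A $C_m$-free graph of order $O(m)$ has a vertex partition $V_0,H_1,\dots,H_q$, with $q$ bounded, $|V_0|\approx0$ and $|H_i|\succ0$, such that:
\begin{enumerate}
\item[(i)] every vertex of $H_i$ has $o(m)$ neighbors outside $H_i$;
\item[(ii)] if $|H_i|\succ m$, then $H_i$ has a partition $S\cup D\cup I$ in which $2|S|+|D|\preceq m$ and every vertex of $I$ has $o(m)$ neighbors outside $S$.
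\end{enumerate}
\end{lemma}

We call $H_1,\dots,H_q$ the \emph{parts}. In (ii) we have $|S|\preceq t$ and $|I|\succ|S|$.

\begin{proof}
Apply the regularity lemma with $\varepsilon\ll\beta$ tending to $0$ slowly and with $M\to\infty$ clusters. By Lemma~\ref{lem:CM}, a matching in one component of the reduced graph covers $\preceq m$ vertices of the graph. By the Tutte--Berge formula, each component has a set $S$ of clusters such that its matching number is $|S|+\sum_j\lfloor|F_j|/2\rfloor$, where the $F_j$ are the components left after deleting $S$. Let $D$ be the union of the $F_j$ with more than $\sqrt M$ clusters, and let $I$ be the union of the others. Replacing clusters by their vertices gives $2|S|+|D|\preceq m$.

Merge the components with fewer than $t$ vertices into groups of at most $m$ vertices, so that at most one group has fewer than $t$. The number of resulting sets is bounded. Only $o(m^2)$ edges join different sets or join some $I$ to the corresponding $D\cup I$. Move to $V_0$ the exceptional vertices of the regular partition, the $o(m)$ vertices that meet too many of these edges, and any set of size $o(m)$.
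\end{proof}

An \emph{ear} of a vertex set $P$ is a path with both ends in $P$ and a nonempty interior outside $P$. Let $0\prec|P|=O(m)$. We call $P$ \emph{flexible} if the following holds. Given $o(m)$ disjoint ears and a set $P'\subseteq P$ containing their ends with $|P'|\approx|P|$, some cycle contains the ears and has exactly the vertices of $P'$ and of the ears.

\begin{lemma}\label{lem:flex}
If $\delta(G[P])\succeq|P|/2$, then $P$ is flexible, or some $I\subseteq P$ with $|I|\approx|P|/2$ satisfies $e(I)=o(m^2)$ or $e(I,P\setminus I)=o(m^2)$. In particular, $P$ is flexible if $\delta(G[P])\succ|P|/2$.
\end{lemma}

\begin{proof}
If there is no such $I$, then Lemma~\ref{lem:robust}(i) shows that $G[P]$ is a robust $(\nu,\tau)$-expander for fixed $\nu\ll\tau\ll1$. In $G[P']$, replace the ends $x,y$ of each ear by one vertex with the in-neighbors of $x$ and the out-neighbors of $y$. Only $o(m)$ vertices are affected, so the resulting digraph is a robust $(\nu/2,2\tau)$-expander. Lemma~\ref{lem:robust}(ii) gives the cycle.
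\end{proof}

The next lemma adapts the block counting of Allen, \L uczak, Polcyn and Zhang \cite{ALPZ}.

\begin{lemma}\label{lem:blocks}
Let $G$ be a $C_m$-free graph of order $N$ with $\delta(G)\succ0$. Suppose it has a vertex partition $V_0,H_1,\dots,H_q$ with $|V_0|+q=o(m)$, $|H_i|\preceq m$ and $\delta(G[H_i])\ge0.6m$. Then the $H_i$ lie in distinct blocks of $G$. If all vertices outside $V_0$ have degree at least $\delta$, then $q\delta<N\le q(m-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Wil}, $|H_i|\le m-1$ and $H_i$ lies in a block $B_i$. Suppose $B_1=B_2$, and take two disjoint $H_1$--$H_2$ paths of minimum total length. Any two vertices of $H_i$ have at least $0.2m$ common neighbors, so the paths use at most six vertices of each $H_i$. Their total length is thus $o(m)$. Applying Lemma~\ref{lem:Wil} in $H_1$ and $H_2$ extends them to a $C_m$. Hence the $B_i$ are distinct.

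Each cut vertex of $G$ in $H_i$ separates $B_i$ from a vertex of $V_0$ or from some $H_j$. Distinct cut vertices cut off disjoint sets, so some vertex of $H_i$ is not a cut vertex. Therefore $|B_i|>\delta$, and $q\delta\le\sum_i(|B_i|-1)<N$.

Assign each $z\in V_0$ to a set $H_i$ as follows. If $z$ has at least $2|V_0|$ neighbors in some $H_i$, choose that set. Otherwise, since $\delta(G)\succ0$, there are two sets $H_i$ in each of which $z$ has at least two neighbors. Then $z$ lies in both blocks. Having rooted the block--cut vertex forest, choose one whose block is a child of $z$. Each $H_i$ receives at most one vertex of this second kind. So the vertices assigned to $H_i$ are centers of disjoint cherries with ends in $H_i$. As $H_i$ is flexible, fewer than $m-|H_i|$ vertices are assigned to it. Thus $N\le q(m-1)$.
\end{proof}

\subsection{Two coloring lemmas for trees}

The first lemma is in the spirit of equitable colorings of forests \cite{Chang}. The second is a version of a lemma of Besomi, Pavez-Sign\'e and Stein \cite{BPS} that takes the bipartition into account.

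\begin{lemma}\label{lem:multi}
A complete multipartite graph of order at least $n$ contains $T$ if at least $a$ of its vertices have degree greater than $b$.
\end{lemma}

\begin{proof}
For each $y\le b$ there is a $y$-set $Y'\subseteq Y$ with $|N(Y')|\le y+1$. To see this, start from $Y$ and delete one vertex at a time. If $|N(Y')|\le|Y'|$, delete any vertex. If $|N(Y')|=|Y'|+1$, then, as $T$ is acyclic, some vertex of $N(Y')$ has only one neighbor in $Y'$. Delete that neighbor.

Order the classes of the host graph so that those of degree greater than $b$ come first. Let $M$ be the class at which the total size first reaches $a$. Let $A$ and $A'$ be the unions of the earlier and the later classes. If $|A'|\ge b$, put $X$ in $A\cup M$ and $Y$ in $A'$. Otherwise let $x=a-|A|$ and $y=b-|A'|$. Then $x+y\le|M|$, and $|A|+|A'|>b$ gives $x+y\le a-1$. Put into $M$ a $y$-set $Y'$ as above and $x$ vertices of $X\setminus N(Y')$. Put the rest of $X$ in $A$ and the rest of $Y$ in $A'$.
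\end{proof}

\begin{lemma}\label{lem:cut}
There is a vertex $v$ such that $T-v$ has a proper $2$-coloring with both classes of size at most $(2n-a)/3$.
\end{lemma}

\begin{proof}
Put $\sigma=b-a$. If $\sigma\le1$, any $v\in Y$ works. Otherwise give weight $1$ to each vertex of $Y$ and weight $-1$ to each vertex of $X$. Direct each edge towards a side of weight at least $\sigma/2$, and let $v$ be a sink. The components of $T-v$ have weight at most $\sigma/2$ each, and total weight $\sigma\pm1$. Some family of them has total weight in $[\sigma/3,2\sigma/3]$: take a single component if possible, and otherwise add components one at a time. Exchange the colors on this family. The class sizes now differ by at most $\sigma/3+1$, so both are at most $(n+\sigma/3)/2=(2n-a)/3$.
\end{proof}

\subsection{The upper bound}

Put $N=g(T,m)$ and $\rho=N-n$. By the definition of $g$,
\begin{equation}\label{eq:N}
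\rho\ge t,\qquad N\ge m+a-1,\qquad N\ge\min\{2m-1,2b\}.
\end{equation}
Since $d\le b$, we also have
\begin{equation}\label{eq:q}
q(N-d)\ge N\quad\text{for every integer $q$ with }N\le q(m-1).
\end{equation}
Taking the least such $q$ gives
\begin{equation}\label{eq:d}
N-d\ge\min\{N/2,\ 2(m-1)/3\}.
\end{equation}

\begin{proposition}\label{prop:long}
For every $K$ there is an $m_0$ such that $R(T,C_m)\le g(T,m)$ whenever $m\ge m_0$ is even and $n\le Km$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of colorings of $K_N$, with $m\to\infty$ and $N=O(m)$, that have no red $T$ and no blue $C_m$. Write $V=V(K_N)$, and apply Lemma~\ref{lem:structure} to $\B$. Call a part $H$ \emph{heavy} if $|H|\succeq N-b=a+\rho$, and \emph{light} otherwise. The claims below hold for every partition with the properties in that lemma. In particular, we may always move $o(m)$ further vertices to $V_0$.

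\medskip\noindent\textbf{Step 1. Embedding with room to spare.}
A pair of sets is \emph{almost red} if every vertex of either set has $o(m)$ blue neighbors in the other. A set $I$ is almost red if the pair $(I,I)$ is. We define \emph{almost blue} in the same way.

Suppose the vertices of a subtree of $T$ are assigned to boundedly many disjoint sets, and the ends of each edge go to an almost red pair. Suppose also that each set used has size $\succ$ the number of vertices assigned to it. Then the subtree has a red embedding that respects the assignment, obtained by placing each vertex after its parent. We use this without further comment.

\begin{claim}\label{c:multi}
Suppose boundedly many disjoint sets are pairwise almost red and have total size $N'\succ n$. Then those of size $\prec N'-b$ have total size $\preceq a$. In particular, the light parts have total size $\preceq a$.
\end{claim}

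\begin{proof}
Otherwise discard the sets of size $o(m)$ and reduce each remaining size by $\eta m$. Lemma~\ref{lem:multi} applies to the complete multipartite graph with these sizes. It gives an assignment as above, and hence a red $T$.
\end{proof}

\begin{claim}\label{c:gain}
Let $(P,P')$ be an almost red pair of disjoint sets, and let $\{A,A'\}=\{X,Y\}$. If $0\prec|A|\preceq|P|$ and $|A'|\prec|P'|$, then $P'$ spans $o(m^2)$ red edges.
\end{claim}

\begin{proof}
Otherwise, by averaging, $P'$ has a subset $P''$ of size at most $(|P'|-|A'|)/2$ whose red graph has minimum degree at least $cm$, for some fixed $c>0$. At least half of the vertices of $A$ have degree at most $2n/|A|=O(1)$. Let $L$ consist of $\eta m$ of them, so that $|L\cup N(L)|<cm/2$. Embed $T$ greedily with $L\cup N(L)$ in $P''$, with $A\setminus L$ in $P$, and with $A'\setminus N(L)$ in $P'\setminus P''$.
\end{proof}

\begin{claim}\label{c:large}
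If $a\approx0$, then all but $o(m)$ vertices have blue degree $\succeq\rho$.
\end{claim}

\begin{proof}
Otherwise, for some fixed $c>0$, there is a set $U$ of $\eta m$ vertices of red degree at least $n+cm$. More than $b|U|+aN$ red edges join $U$ to $V\setminus U$. So this bipartite graph has a nonempty subgraph with degrees at least $b$ in $U$ and at least $a$ outside $U$. That subgraph contains $T$.
\end{proof}

\noindent\textbf{Step 2. Exact analysis of the nearly extremal colorings.}

\begin{claim}\label{c:halves}
If $N\ge2b$, then there is no almost red pair of disjoint sets $P_1,P_2$ of size $\approx N/2$.
\end{claim}

\begin{proof}
Suppose there is. Since $a\le n/2\prec N/2$, we must have $b\approx N/2$. By Claim~\ref{c:gain}, after deleting $o(m)$ vertices both $P_1$ and $P_2$ are almost blue.

If one vertex separates $P_1$ from $P_2$ in $\B$, then the other $N-1$ vertices split into two sets of size $\approx N/2$ joined only by red edges. The larger has at least $b$ vertices, which gives a red $K_{a,b}$. So Menger's theorem provides two disjoint blue $P_1$--$P_2$ paths. Add a maximal family of blue cherries, disjoint from each other and from the paths, with centers outside $P_1\cup P_2$ and with both ends in the same $P_i$. Let $Z$ be the union of $P_1$, $P_2$, the paths and the cherries.

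If $|Z|\ge m$, delete $|Z|-m$ vertices that are not on the paths or cherries, leaving $\approx t$ vertices in each $P_i$. What remains of each $P_i$ is flexible. Using this first for $P_2$ and then for $P_1$ gives a blue $C_m$. Hence $|Z|\le m-1$, and at least $a$ vertices lie outside $Z$ by \eqref{eq:N}. There are only $o(m)$ such vertices. By maximality, each has at most one blue neighbor in each $P_i$ off the paths and cherries. So they have $\approx N\succ b$ common red neighbors, and there is a red $K_{a,b}$.
\end{proof}

The next claim deals with the coloring behind \eqref{eq:lower}.

\begin{claim}\label{c:cover}
No heavy part has a partition $S\cup I$ with $|S|\approx t\approx\rho$, $|I|\succeq t$ and $I$ almost red.
\end{claim}

\begin{proof}
Suppose there is such a part, and let $W$ be the union of the other parts. Then $|I|+|W|\approx n$ and $|W|\preceq b$.

First let $|W|\succ0$ and $a\succ0$. Assign to $S$ a set $L$ of $\eta m$ vertices of $X$ of bounded degree. Assign to $W$ a set of $|W|-\eta m/2$ vertices of $Y$ that includes $N(L)$. The remaining vertices number $\prec|I|$, and assigning them to $I$ embeds $T$.

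Next let $|W|\succ0$ and $a\approx0$. Then $N\succ m$, so $\Delta\le d\prec n$ by \eqref{eq:d}. All but $o(m)$ vertices of $T$ are leaves in $Y$. We can therefore split $X$ into $X_1$ and $X_2$ so that the number of these leaves attached to $X_2$ is $\succ0$ and at most $n/2$. By Lemma~\ref{lem:structure}, $W$ contains $\Omega(m)$ vertices of blue degree $\preceq\min\{m,|W|\}\preceq N/2$. Put $X_2$ on such vertices, and put $X_1$ and the nonleaves of $Y$ in $I$. Put $\eta m$ of the leaves attached to $X_2$ in $S$. The other leaves attached to $X_2$ fit because $N/2\succ n/2$. Finally, the leaves attached to $X_1$ fit because each vertex of $I$ has $\succeq n$ red neighbors outside $S$.

So $W=\varnothing$ and $|I|\approx n$. Suppose $\Omega(m^2)$ red edges join $S$ to $I$. Then some $S'\subseteq S$ and $I'\subseteq I$ span a red bipartite graph of minimum degree at least $cm$, for a small fixed $c>0$. Take a subtree $T_0$ of order between $cm/4$ and $cm/2$ in which only one vertex $x$ has neighbors outside $T_0$. Embed $T_0$ first, with its larger color class, except for $x$, in $S'$ and its other vertices in $I'$. The rest of $T$ then fits in $I$.

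Thus we may assume that $(S,I)$ is almost blue. We may also assume that $S$ is almost red unless it spans $\Omega(m^2)$ blue edges. With $\gamma$ from Lemma~\ref{lem:HRSW}, let $S^+\supseteq S$ be the set of vertices with at least $\gamma m$ blue neighbors in $I$. Take a maximal family of disjoint blue cherries with centers in $V_0$ and ends in $S$. Let $I^+$ consist of $I$ and these centers. We shall build cycles using the following statement.

\begin{quote}
$(*)$ Let $U,U'$ be disjoint, with $S\subseteq U\subseteq S^+$ and $I\subseteq U'\subseteq I^+$. Let $k\le|U|$ and $k'\le|U'|$ satisfy $k+k'=m$ and $k\approx k'$. Then $\B$ contains $C_m$ in each of these cases: (a) $k=k'$; (b) $k>k'$ and $S$ spans $\Omega(m^2)$ blue edges; (c) $k<k'$ and there are disjoint blue paths with $k'-k$ edges in total, with ends in $I$ and interiors in $V_0\setminus U$.
\end{quote}

To prove $(*)$, in case (c) start with the given paths and add their interiors to $U'$. For each other vertex of $U'\setminus I$ take its cherry. For each vertex of $U\setminus S$ take a new cherry centered at it with ends in $I$. In case (b) add $k-k'$ blue edges inside $S$. All these $o(m)$ paths can be chosen disjoint. Discard vertices of $S\cup I$ not on them until $|U|=k$ and $|U'|=k'$, and regard the remaining uncovered vertices as trivial paths. The number of paths with ends in $S$ now equals the number with ends in $I$. Since $(S,I)$ is almost blue, a matching joins them in pairs to form paths from $S$ to $I$. Ghouila-Houri's theorem joins these into a $C_m$.

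We have $|S^+\cup I^+|\ge m$. Otherwise $N\approx m$, $a\approx0$ and $n\approx t$, and by \eqref{eq:N} we can put $X$ outside $S^+\cup I^+$. Each image has at most one blue neighbor in $S$ off the cherries. So the nonleaves of $Y$ can go to common red neighbors in $S$. The leaves of $Y$ then fit, since the images of $X$ have red degree $\succeq(1-\gamma)m\succ n$.

We also have $|S^+|>t$. Suppose $|S^+|=t-j$, where $0\le j=o(m)$. The red graph on $V\setminus S^+$ has at least $n+j$ vertices and minimum degree at least $(1-3\gamma)n$. By Lemma~\ref{lem:HRSW} its maximum degree is at most $n-2$. So every vertex of $I$ has at least $j+1$ blue neighbors outside $S^+$.

Greedily choose disjoint blue paths, each an edge in $I$ or a cherry with ends in $I$ and center in $V_0\setminus S^+$. While they have at most $2j+1$ edges, they cover at most $4j+2$ vertices. The number of pairs formed by an unused vertex of $I$ and an unused blue neighbor outside $S^+$ is then at least
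\[
(j+1)(|I|-4j-2)-(4j+2)\gamma m\ge|I|/2>|V_0|,
\]
so another path is available. We reach $2j+2$ or $2j+3$ edges. In the latter case one path is a single edge, and we discard it. Now $(*)$(c) applies with $U=S^+$, $U'=I^+\setminus S^+$ and $k=t-j$, a contradiction.

If also $|I^+|>t$, we can split $S^+\cup I^+$ into sets $U,U'$ of size at least $t+1$ and apply $(*)$(a). So $|I^+|\le t$ and $|I|\approx t$. If $S$ spans $\Omega(m^2)$ blue edges, apply $(*)$(b) with $U=S^+\setminus I^+$, $U'=I^+$ and $k'=|I^+|$. Otherwise $S$ is almost red, and the roles of $S$ and $I$ are symmetric. The argument above then shows that more than $t$ vertices have at least $\gamma m$ blue neighbors in $S$. By the maximality of the cherries they all lie in $I^+$, a contradiction.
\end{proof}

\begin{claim}\label{c:core}
Let $P$ be a heavy part with $|P|\approx m$ in which all but $o(m)$ vertices have blue degree $\succeq\rho$. Then one of the following holds.
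\begin{enumerate}
\item[(i)] $P$ contains an almost red pair of disjoint sets of size $\approx t$.
\item[(ii)] There are sets $Z$ and $P'\subseteq P\cap Z$ with $|Z|\le m-1$ and $|P'|\approx m$ such that $P'$ has no blue ear whose interior consists of one or three vertices outside $Z$. In particular, each vertex outside $Z$ has at most one blue neighbor in $P'$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume $\delta(\B[P])\succeq\rho\succeq|P|/2$. If a subset of $P$ of size $\approx t$ spans $o(m^2)$ blue edges, then $\rho\approx t$, and moving $o(m)$ vertices to $V_0$ contradicts Claim~\ref{c:cover}. By Lemma~\ref{lem:flex}, either (i) holds or $P$ is flexible. In the latter case, greedily choose disjoint blue ears of $P$ with one or three internal vertices, and let $Z$ be the union of $P$ and these ears. If $|Z|\ge m$ at some stage, then at the first such stage flexibility gives a $C_m$, after we drop $o(m)$ vertices of $P$. So the process stops with $|Z|\le m-1$. Let $P'$ be $P$ without the ends of the ears.
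\end{proof}

\noindent\textbf{Step 3. The heavy parts.}
By Claim~\ref{c:multi} there is a heavy part. We show that every heavy part $H$ contains sets $P\subseteq\widehat P$ such that
\begin{equation}\label{eq:P}
|P|\succ a,\qquad a+\rho\preceq|\widehat P|\preceq m,\qquad \bigl(P,\ V\setminus(\widehat P\cup V_0)\bigr)\text{ is almost red}.
\end{equation}
If $|H|\preceq m$, take $P=\widehat P=H$. Otherwise write $H=S\cup D\cup I$ as in Lemma~\ref{lem:structure}. If $|S|\succeq\rho$, then $|S|\approx t\approx\rho$ and $|D|\approx0$, contrary to Claim~\ref{c:cover}. So $|S|\prec\rho$, and the vertices of $I$ have red degree $\succ n$.

Apply Claim~\ref{c:multi} to $D$, the other parts, and a partition of $I$ into boundedly many small pieces. Here $N'-b\approx a+\rho-|S|\succ a$. It follows that
\begin{equation}\label{eq:I}
\text{$I$ and the light parts have total size $\preceq a$.}
\end{equation}
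Since $|D|+|I|\succeq a+\rho-|S|\succ a$, the claim also forces $|D|\succeq a+\rho-|S|$. Thus $P=D$ and $\widehat P=S\cup D$ satisfy \eqref{eq:P}.

Fix $v$ and the classes $A_1,A_2$ given by Lemma~\ref{lem:cut}, and root $T$ at $v$. Let $\Lambda$ be the set of leaves in $Y$ adjacent to $v$. Call the other leaves in $Y\setminus\{v\}$ \emph{free}, and call all remaining vertices of $T-v$ \emph{inner}. Every inner vertex in $Y$ has a child in $X$, which lies in the opposite class. Hence each $A_i$ has at most $a$ inner vertices. The parent of a free leaf in $A_i$ is an inner vertex in $A_{3-i}$.

\begin{claim}\label{c:three}
If there are two heavy parts, then they are the only parts, and both have size $\preceq m$.
\end{claim}

\begin{proof}
Suppose not. If some part has size $\succ m$, then it is heavy by \eqref{eq:P}. In this case call it $H_1$, let $P_0$ be its set $I$, and let $H_2$ be another heavy part. Otherwise there are at least three parts. Then let $H_1,H_2$ be the two largest and $P_0$ the smallest. Take $P_i\subseteq\widehat P_i\subseteq H_i$ as in \eqref{eq:P}. Now $2(N-b)\preceq|\widehat P_1|+|\widehat P_2|\prec N$. So $N<2b$, and $N\ge2m-1$ by \eqref{eq:N}.

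We can label $A_1,A_2$ so that $|A_i|\prec N-|\widehat P_{3-i}|$ for $i=1,2$. Indeed, both classes have size at most $2(N-t)/3$, which is $\prec N-m$ if $N\succ2m$. If $N\approx2m$, then the larger class has size $\preceq m$, the smaller has size $\prec m$, and one of the $\widehat P_i$ has size $\prec m$.

Assign $v$ to $P_0$ and the inner vertices of $A_i$ to $P_i$. A free leaf in $A_i$ may go anywhere outside $\widehat P_{3-i}\cup V_0$. Fill $\widehat P_i$ with these leaves first, leaving room to spare, and put any others outside $\widehat P_1\cup\widehat P_2$. They fit because $|A_i|\prec N-|\widehat P_{3-i}|$ and $n\prec N$. This embeds $T-\Lambda$. If $P_0=I$, the image of $v$ has red degree $\succ n$, and we can add $\Lambda$. So all parts have size $\preceq m$, and $P_0$ is the smallest.

Put $s=|P_0|-\rho\preceq t$. We can add $\Lambda$ to any embedding of $T-\Lambda$ that has $v$, and $\succ s$ vertices in all, in $P_0$. In the assignment above, any vertices of $Y^*=Y\setminus N[v]$ may be moved to $P_0$. Hence $|Y^*|\preceq s$. As $b\succeq m$, this implies $v\in X$.

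Let $J$ be a maximum independent set of $T-N[v]$ with $|J\cap Y|$ as large as possible, and put $Y'=Y\setminus(\Lambda\cup J)$. Every component $F$ of $T-N[v]$ satisfies $|F\cap Y'|\le|F\cap J|-1$. This follows from $|F\cap Y|\le|F\cap J|$ if $J$ meets $F\cap Y$, and from the choice of $J$ otherwise. Each neighbor of $v$ outside $\Lambda$ has its own component attached to it. Therefore $|Y'|\le|J|$. Since $T-\Lambda$ has at most $2a+|Y^*|$ vertices,
\[
|Y'|\le a+|Y^*|/2\prec a+\rho\preceq|P_2|.
\]
If $|J|\succ s$, choose $J'$ with $J\cap Y\subseteq J'\subseteq J$ and $s\prec|J'|\prec|P_0|$. Assign $J'\cup\{v\}$ to $P_0$, the rest of $X$ to $P_1$, and $Y'$ to $P_2$. Then add $\Lambda$ to obtain a red $T$.

So $|J|\preceq s$. As $a\le\alpha_v=|J|+1$, each of the independent sets $J\cup\{v\}$, $X\setminus(J\cup\{v\})$ and $Y'$ fits into any part. We may put them in any three distinct parts.

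Suppose a vertex $w$ of some part $H$ has red degree $n-1-r\ge d$. Then $r\le|J|$, and $w$ has $\approx\rho+r$ blue neighbors in $H$. Put $v$ at $w$ and $J$ in $H$, using blue neighbors of $w$ for the first $\max\{r,0\}$ vertices of $J$. Enough red neighbors of $w$ remain for $\Lambda$. So every vertex outside $V_0$ has blue degree at least $N-d$, which is at least $2(m-1)/3$ by \eqref{eq:d}. A vertex of blue degree $o(m)$ could also serve as the image of $v$, so $\delta(\B)\succ0$. Lemma~\ref{lem:blocks} now gives $q(N-d)<N\le q(m-1)$, contrary to \eqref{eq:q}.
\end{proof}

\noindent\textbf{Step 4. Embedding the tree.}
Suppose first that there is exactly one heavy part. By Claim~\ref{c:multi} and \eqref{eq:I}, we have $N-|\widehat P|\preceq a$. So \eqref{eq:N} gives $|\widehat P|\approx m$ and $N\approx m+a$. If $\widehat P=S\cup D$, then $2|S|+|D|\preceq m$ forces $|S|\approx0$. We may thus regard $P$ itself as a heavy part of size $\approx m$. Also $a\le b\approx m-\rho\preceq t$. Hence $N<2m-1$, and so $N\ge2b$.

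If $a\succ0$, apply Claim~\ref{c:gain} to the union of the other parts and $P$. It shows that $P$ spans $o(m^2)$ red edges. If $a\approx0$, use Claims~\ref{c:large} and~\ref{c:halves}. In both cases Claim~\ref{c:core} applies and its alternative (i) fails, so we obtain $Z$ and $P'$.

By \eqref{eq:N} we can put $X$ outside $Z$. A vertex $y\in Y$ is then barred from at most $d_T(y)\le a$ vertices of $P'$. Place a vertex of maximum degree in $Y$ first. Every other vertex of $Y$ has degree at most $(a+1)/2$, and $(a+1)/2+b\prec m$. So all of $Y$ fits in $P'$, a contradiction.

By Claim~\ref{c:three}, there remain exactly two parts $P_1,P_2$, both heavy and of size $\preceq m$. If $N\ge2b$, then both have size $\approx N/2$, contrary to Claim~\ref{c:halves}. Hence
\[
N\ge2m-1,\qquad |P_1|\approx|P_2|\approx m,\qquad b\succeq m,\qquad n\preceq3t,\qquad a\preceq t.
\]

All but $o(m)$ vertices have blue degree $\succeq\rho$. For $a\approx0$ this is Claim~\ref{c:large}. Suppose $a\succ0$ and some vertex $w$, say in $P_1$, has red degree $\succ n$. Then $w$ has $\succ n-m\succeq a$ red neighbors in $P_1$. Also $|A_i|\le(2n-a)/3\prec m$. Put $v$ at $w$ and each $A_i\setminus\Lambda$ in $P_i$, placing the neighbors of $v$ first. Adding $\Lambda$ gives a red $T$.

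So Claim~\ref{c:core} applies to $P_1$ and $P_2$. Alternative (i) would give a partition with three parts, of sizes $\approx t,t,m$. The two small parts cannot be light by Claim~\ref{c:multi}, and cannot be heavy by Claim~\ref{c:three}. We therefore obtain sets $Z_i$ and $P_i'$ for $i=1,2$. Since $N\ge2m-1$, some vertex $w$ lies outside $Z_1\cup Z_2$. Its blue degree is $o(m)$.

Let $P_2^*$ be the set of vertices of $P_2'$ with no blue neighbor outside $Z_2$. We show that $|P_2^*|\approx m$. Call a vertex outside $Z_2$ \emph{typical} if it has $\succeq t$ blue neighbors in $P_1$. Only $o(m)$ vertices outside $Z_2$ are not typical, and each has at most one blue neighbor in $P_2'$. Suppose three vertices of $P_2'$ have typical blue neighbors. These neighbors are distinct, and two of them have a common blue neighbor in $P_1\setminus Z_2$. This gives an ear excluded by Claim~\ref{c:core}(ii). So indeed $|P_2^*|\approx m$.

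Label the classes so that $|A_1|\ge|A_2|$. Put $v$ at $w$, the inner vertices of $A_1$ in $P_1\setminus Z_2$, and $A_2\setminus\Lambda$ in $P_2^*$. This is possible since $a\prec m$ and $|A_2|\le n/2\prec m$. A free leaf in $A_1$ may now use any unused vertex outside $Z_2\cup\{w\}$. The number of vertices outside this set is at least
\[
N-m\ge\tfrac13(m-1)+\tfrac23(n+t-m)=\tfrac23n-1>|A_1|-1.
\]
So all free leaves fit. Finally, $w$ has red degree $\succ n$, and we add $\Lambda$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To apply Theorem~\ref{thm:short}(i) we need a bound for stars. The result of \cite{ALPZ} suffices for $n\le cm^{10/9}$, and the next lemma covers our full range. Its proof joins dense subgraphs by short paths, an idea also used by Keevash, Long and Skokan \cite{KLS}.

\begin{lemma}\label{lem:star}
Let $G$ be a $C_m$-free graph of order $N=o(m^2)$ with $\delta(G)\ge\delta\ge0.65m$. Then $q\delta<N\le q(m-1)$ for some integer $q$.
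\end{lemma}

\begin{proof}
We first show that every subgraph of average degree at least $m/10$ has a set of at most $m$ vertices spanning at least $(m/160)^2/2$ edges. Pass to a connected bipartite subgraph of minimum degree at least $m/40$. Its diameter is $O(N/m)=o(m)$. Some two consecutive levels of a breadth-first search tree span a graph of average degree at least $m/80$. They therefore contain a graph $G'$ of minimum degree at least $m/160$.

Suppose $G'$ contains a cycle $\Theta$ of length greater than $m$ with a chord. Let $u$ be the lowest common ancestor of the vertices of $\Theta$ in the upper level, and let $u$ lie $r=o(m)$ levels above them. Let $A$ consist of those of them in one branch at $u$. Lemma~\ref{lem:theta} gives a path of length $m-2r$ in $\Theta$ from $A$ to its complement. This path ends in the upper level, in another branch, and so closes through $u$ to a $C_m$.

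Hence the first vertex of any longest path $x_1x_2\cdots$ in $G'$ has all its $G'$-neighbors among the first $m$ vertices. Each neighbor $x_i$ of $x_1$ gives a longest path that starts at $x_{i-1}$ and has the same set of first $m$ vertices. This set spans the required number of edges.

By the regularity lemma, such a set contains a super-regular pair of linear size. Fix two vertices on the same side as its \emph{terminals}. For an absolute constant $c>0$, the terminals are joined within the pair by paths of every even length from $4$ to $cm$, even after any $o(m)$ other vertices are deleted. Call such a pair an \emph{adjuster}. Put $k=\lceil1/c\rceil$ and $L=30k+40$.

Repeatedly delete a set of fewer than $L$ vertices that disconnects a component of the current graph. As long as at most $m/100$ vertices have been deleted, there are at most $2N/m=o(m)$ components. So the process stops after deleting a set $V_0$ of size $o(m)$. The remaining components are $L$-connected and have minimum degree at least $0.64m$. By Lemma~\ref{lem:blocks}, it suffices to show that the largest one, $H$, has order $\preceq m$.

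If $|H|=O(m)$, apply Lemma~\ref{lem:structure} to $H$. A vertex of a set $I$ has degree $\preceq t$, so all parts have size $\preceq m$. Since $H$ is $2$-connected, Lemma~\ref{lem:blocks} shows that there is only one part, as required.

Suppose now that $|H|/m\to\infty$. We claim that $H-U$ has average degree at least $m/10$ whenever $|U|\le3km$. Otherwise a sixth of its vertices have degree at most $0.12m$ in $H-U$. So some set $W$ of $7km$ vertices outside $U$ has the property that each has at least $0.52m$ neighbors in $U$. Apply Lemma~\ref{lem:structure} to $G[U\cup W]$. At most $6k$ parts meet $W$. No set $I$ meets $W$, so each part contains $\preceq m$ vertices of $W$. This contradicts $|W|=7km$.

Thus $H$ contains $3k$ disjoint adjusters. Join the terminals of each by a new \emph{virtual} edge. After deleting any two vertices, $H$ is still $(3k+3)$-linked. So there are three internally disjoint paths with common ends, each containing $k$ virtual edges. Two of them form a cycle with $2k$ virtual edges and an even number of real edges. Let $Q=z_1z_2\cdots z_\ell$ be a shortest such cycle, with $z_\ell z_1$ virtual.

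The virtual edges cut $Q$ into $2k$ segments. The \emph{type} of $z_i$ consists of its segment and the parity of $i$. By minimality, a vertex outside $Q$ has at most two neighbors of each type. Moreover, there are no chords $z_iz_j$ and $z_{i'}z_{j'}$ with $i<i'<j<j'$ such that $z_i,z_{i'}$ have the same type and $z_j,z_{j'}$ have the same type. Such chords could replace the arcs from $z_i$ to $z_{i'}$ and from $z_j$ to $z_{j'}$. So the chords split into $16k^2$ noncrossing families, and $V(Q)$ spans $O(\ell)$ edges.

Counting the edges at $V(Q)$ gives $0.64m\ell\le O(\ell)+8kN$, so $\ell=o(m)$. We can now replace the virtual edges by paths in their adjusters to obtain a cycle of length exactly $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove $R(T,C_m)\ge g(T,m)$, which holds for all even $m\ge4$. The first term of $g$ is \eqref{eq:lower}. For the second, take $\B=K_{m-1}\cup K_{a-1}$ if $a\le m$; if $a>m$, the first term is larger. For the third, let $\B$ consist of two copies of $K_b$ sharing a vertex if $b<m$, and of two disjoint copies of $K_{m-1}$ otherwise. In each case the red graph is bipartite and cannot accommodate the classes of $T$.

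For the last term we use the colorings of \cite{ALPZ}. Let $N=\min\{q(m-1),\lceil qd/(q-1)\rceil-1\}$. We may assume $N\ge n$. Put $h=N-d$, so that $qh<N\le q(m-1)$. If $N\ge q(h+1)$, let $\B$ consist of $q$ disjoint cliques of nearly equal orders. Otherwise take $q$ disjoint blue cliques of orders $h$ or $h+1$ on $N-1$ vertices, and join the last vertex in blue to those of order $h$. There is no blue $C_m$, and every vertex lies in a blue clique of order at least $h+1$. Choose $v$ with $\alpha_v=n-d$. In a red copy of $T$, such a clique through the image of $v$ contains at most $n-d$ tree vertices. This gives $n\le(N-h-1)+(n-d)=n-1$, which is impossible.

Suppose the upper bound fails for every $C$. Then there is a sequence of counterexamples with $m\to\infty$ and $n=o(m^2)$. By Proposition~\ref{prop:long} we have $n/m\to\infty$. Put $N=g(T,m)$, so that $N\le2n+m=o(m^2)$. Theorem~\ref{thm:short}(i) shows that $R(K_{1,d},C_m)>N$. So some $C_m$-free graph of order $N$ has minimum degree at least $N-d$, and $N-d\ge2(m-1)/3$ by \eqref{eq:d}. Lemma~\ref{lem:star} gives an integer $q$ with $q(N-d)<N\le q(m-1)$, contrary to \eqref{eq:q}.
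\end{proof}

\noindent\textbf{Concluding remarks.}
The order $\sqrt n$ in Theorem~\ref{thm:main} cannot be lowered. Let $m\ge6$ and $q=m/2+1$. Take $q$ copies of $K_{m-1}$, delete one edge from each, and glue the copies in a ring at the ends of the deleted edges. The resulting graph has $N=q(m-2)$ vertices and minimum degree $m-2$. A cycle that goes around the ring has length at least $2q>m$, so there is no $C_m$. For the star $T$ with $m(m-2)/2$ edges, this gives $R(T,C_m)>N\ge g(T,m)$.

Our proof uses the regularity lemma and gives no reasonable value of $C$. It would be interesting to find the best constant. For fixed even $m$ and large $n$, Theorem~\ref{thm:short} shows that the remaining difficulty lies in the stars, whose exact Ramsey numbers are not known in general even for $m=4$.

\end{document}
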